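# A necessary and sufficient condition for the invariance principle for locally perturbed random walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We change the jump law of a recurrent random walk on $\mathbb Z^2$ at finitely many sites and determine exactly when its scaling limit survives. No moment or regularity assumption is made on the walk or on the perturbation. For centred walks with finite variance, Donsker's theorem survives if and only if $H(r)\log r=o\big(1+\int_1^rH(t)\,dt/t\big)$, where $H$ is the tail of the perturbation. We also describe the perturbed walk when the condition fails, and find the limit law of the number of visits to the perturbed sites. The results extend to recurrent Cauchy-type walks on $\mathbb Z$.

## 1. Introduction

### 1.1 The model

Let $\xi$ be a $\mathbb Z^d$-valued random variable whose support generates the group $\mathbb Z^d$. Let $\xi_1,\xi_2,\dots$ be copies of $\xi$, and put $S_k=\xi_1+\dots+\xi_k$. Let $A\subset\mathbb Z^d$ be finite and nonempty. For $x\in A$, let $\eta^{(x)}_1,\eta^{(x)}_2,\dots$ be copies of an arbitrary $\mathbb Z^d$-valued variable $\eta^{(x)}$. All these copies and the starting point $X_0$ are independent. The *locally perturbed walk* is
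$$
X_k=\begin{cases}X_{k-1}+\xi_k,& X_{k-1}\notin A,\\ X_{k-1}+\eta_k^{(x)},& X_{k-1}=x\in A.\end{cases}
$$
We always assume the following weakening of the accessibility requirement in Condition $\mathcal B$ of [DIP].

**(R)** From every point of $A$, the chain $X$ can reach all but finitely many points of $\mathbb Z^d$.

If $S$ is transient, in particular if $d\ge3$, infinitely many starting points have a positive chance of never hitting $A$. By (R), $X$ then visits $A$ finitely often, and the perturbation does not affect the scaling limit [DIP, Proposition 2.1]. **From now on $S$ is recurrent.**

Then $S$ visits every point almost surely [Sp, §2], so $X$ visits $A$ infinitely often. Thus $X$ has a recurrent class, and every recurrent class meets $A$. By (R) every such class is cofinite, so there is exactly one, which we call $\mathcal C$. Put $A_+=A\cap\mathcal C$. If $X$ is irreducible, then $A_+=A$.

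### 1.2 Previous results

In dimension one a local perturbation typically produces a skew limit process; see [HS] and the recent survey [P]. In dimension two, the best results known to me are the following.

* Szász and Telcs [ST] proved that Donsker's theorem for simple random walk survives local impurities.
* Paulin and Szász [PS] proved this for centred walks attracted to a normal law, possibly with infinite variance, assuming $\mathbb E|\eta^{(x)}|^\varepsilon<\infty$ for some $\varepsilon>0$.
* Dong, Iksanov and Pilipenko [DIP, Theorem 2.1] proved it for centred walks with finite variance, assuming
$$\max_{x\in A}\mathbb P(|\eta^{(x)}|>r)=o(1/\log r).$$
* In the other direction, [DIP, Theorem 2.2] treats simple random walk perturbed at $0$ with $\mathbb P(|\eta^{(0)}|>r)\sim c/\log\log r$. It shows that $\liminf_n\mathbb P(\max_{k\le n}|X_k|>n)>0$.

Both [PS] and [DIP] rest on an $O(\log n)$ bound for the number of visits to $A$. Both remark that very large jumps might reduce this number.

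### 1.3 What is new

We first state our results in the setting of [DIP]: $d=2$, $\mathbb E\xi=0$ and $\mathbb E|\xi|^2<\infty$. Let $W$ be Brownian motion with the covariance of $\xi$, and put
$$H(r)=\max_{x\in A_+}\mathbb P(|\eta^{(x)}|>r).$$

1. **Exact criterion.** $X_{\lfloor n\cdot\rfloor}/\sqrt n\Rightarrow W$ if and only if
$$
H(r)\log r=o\Big(1+\int_1^r H(t)\,\frac{dt}t\Big),\qquad r\to\infty. \tag{1}
$$
If (1) fails, $X_n/\sqrt n$ is not even tight.
2. **Optimal tail bound.** The condition $H(r)=O(1/\log r)$ is sufficient. No bound $H(r)\le\omega(r)/\log r$ with $\omega\to\infty$ is sufficient. Nevertheless, (1) allows heavier tails such as $\log\log r/\log r$, so the criterion is not monotone in the tail.
3. **Beyond the threshold.** Suppose the perturbed jumps have tails asymptotic to constant multiples of $(\log r)^{-\beta}$, with $0<\beta<1$. Then the limit is $W$ with probability $\beta$, and is at infinity at all positive times with probability $1-\beta$. In the example of [DIP, Theorem 2.2], $\mathbb P(|X_n|>n^\kappa)\to1$ for every $\kappa$.
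4. **Visits.** Suitably normalised, the number of visits to $A$ always has an exponential limit. It is $o(\log n)$ in probability exactly when $\int_1^\infty H(t)\,dt/t=\infty$.

These are special cases of Theorems 1–3. Theorem 1 covers **every** recurrent planar walk as above, with matrix normalisations and limits along subsequences allowed. Theorems 2 and 3 make it explicit in the Gaussian and Cauchy domains of attraction.

The coupling of $X$ with $S$ is the one used in [PS]. Other classical ideas that we use are the dominance of the largest summand under slowly varying tails [D], exponential laws for occupation times [DK], and the potential kernel [Sp]. Theorem 3(b) is modelled on Doeblin's universal laws [F, XVII.9].

## 2. Results

### 2.1 Notation

Let $\tau_1<\tau_2<\cdots$ be the times $k\ge0$ at which $X_k\in A$. The $j$th *excursion* has starting point, first jump and duration
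$$x_j=X_{\tau_j},\qquad \zeta_j=X_{\tau_j+1}-X_{\tau_j},\qquad D_j=\tau_{j+1}-\tau_j .$$
The sequence $(x_j)$ is a Markov chain on $A$, with transition matrix $Q$ and single recurrent class $A_+$. Its unique stationary law $\pi$ has support $A_+$. Write $\mathbb P_x$ and $\mathbb P_\pi$ for the law of $X$ started from $x$ and from $\pi$. Put
$$u_x(n)=\mathbb P_x(D_1>n),\qquad u(n)=\mathbb P_\pi(D_1>n).$$
Let $\eta$ be a random variable with law $\sum_x\pi_x\mathbb P(\eta^{(x)}\in\cdot)$.

Let $T_n=\#\{0\le k<n:X_k\in A\}$. The last perturbed jump up to time $n$ is $\Delta_n=\zeta_{T_n}$, and it is completed at time $\gamma_n=\tau_{T_n}+1\le n$. Both are set to $0$ if $T_n=0$.

Let $\sigma_U(y)=\inf\{k\ge0:y+S_k\in U\}$ and $\sigma_0=\sigma_{\{0\}}$. Throughout, $s=n/(n+1)$, so that $s^n\le1/2$. Define
$$
G_n(y)=\sum_{k\ge0}s^k\,\mathbb P(S_k=y),\qquad G_n=G_n(0),\qquad q_n(y)=1-\mathbb E s^{\sigma_0(y)}=1-\frac{G_n(-y)}{G_n}.
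$$
If $\varphi$ and $\varphi_\eta$ are the characteristic functions of $\xi$ and $\eta$, Fourier inversion gives
$$
\mathbb E q_n(\eta)=\int_{[-\pi,\pi]^d}\frac{1-\varphi_\eta(z)}{1-s\varphi(z)}\,dz\ \Big/\int_{[-\pi,\pi]^d}\frac{dz}{1-s\varphi(z)}.
$$

We use the following polarity property of the unperturbed walk.

**(P)** $\ \sup_z\mathbb P(S_k=z\text{ for some }k\in[n,2n])\to0$ as $n\to\infty$.

**Property (P) is automatic when $d=2$** (Lemma 1). By a union bound, it implies the same statement with $[n,2n]$ replaced by $[\varepsilon n,Ln]$, for any fixed $0<\varepsilon<L$.

A *scaling* is a sequence of real $d\times d$ matrices $B_n\to0$, indexed by an infinite set of positive integers, such that $B_nS_{\lfloor n\cdot\rfloor}\Rightarrow Y$ for some Lévy process $Y$. Convergence of processes is in the $J_1$ topology, and limits involving $B_n$ are taken along its index set. By Skorokhod's theorem [K, Theorem 16.14], it suffices that $B_nS_n$ converge in law. Since $Y(0+)=0$, every scaling satisfies
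$$
\lim_{\varepsilon\downarrow0}\limsup_n\mathbb P\Big(\max_{k\le\varepsilon n}|B_nS_k|\ge\delta\Big)=0\qquad(\delta>0). \tag{2}
$$

### 2.2 The general theorem

**Theorem 1.** *Let $S$ be recurrent and assume (R). If $d=1$, also assume (P).*

**(a)** *The function $u$ is slowly varying, and $u(n)\asymp\mathbb Eq_n(\eta)$. Moreover, $\gamma_n/n\to0$ in probability, and $u(n)T_n$ converges in law to an exponential variable of mean $1$.*

*For every scaling $(B_n)$ with limit $Y$, the following hold.*

**(b)** *For each $L\ge1$,*
$$\max_{k\le Ln}\big|B_n\big(X_k-S_k-\Delta_n\mathbf 1_{\{k\ge\gamma_n\}}\big)\big|\to0\quad\text{in probability}.$$

**(c)** *For each $\delta>0$, uniformly over sets $U\subset\{y\in\mathbb Z^d:|B_ny|>\delta\}$,*
$$\mathbb P(\Delta_n\in U)=\frac{\mathbb P(\eta\in U)}{u(n)}+o(1). \tag{3}$$
*For uniformly bounded functions $g_n$ on $\mathbb Z^d$ and every bounded continuous path functional $\Phi$,*
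$$\mathbb E\big[g_n(\Delta_n)\,\Phi(B_nS_{\lfloor n\cdot\rfloor})\big]=\mathbb Eg_n(\Delta_n)\,\mathbb E\Phi(Y)+o(1). \tag{4}$$

**(d)** *The following are equivalent:*

* *(i) $B_nX_{\lfloor n\cdot\rfloor}\Rightarrow Y$;*
* *(ii) $B_nX_n\Rightarrow Y(1)$;*
* *(iii) $\mathbb P(|B_n\eta|>\delta)=o\big(\mathbb Eq_n(\eta)\big)$ for every $\delta>0$.*

Both quantities in (iii) are expectations of nonnegative functions of $\eta$. To check (iii), one may therefore replace $\pi$ by the uniform law on $A_+$.

### 2.3 Domains of attraction

Consider the following assumption.

**(DA)** $S$ is recurrent, and $S_n/a_n\Rightarrow Y(1)$ for some $a_n>0$. Either $d=2$ and $Y(1)$ is a nondegenerate centred Gaussian vector, or $d=1$ and $Y(1)$ is Cauchy with arbitrary location.

The sequence $a_n$ is then regularly varying of index $1/d$. Replacing it by an equivalent sequence, we take $a_n=a(n)$, where $a$ is a regularly varying increasing homeomorphism of $[0,\infty)$. Let $b=a^{-1}$, and define
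$$
\Lambda(t)=1+\int_1^{t\vee1}\frac{dv}{a(v)^{d}},\qquad \ell(r)=\Lambda(b(r)),
$$
$$
M(r)=\mathbb E\,\ell(|\eta|\wedge r),\qquad \theta(r)=\frac{\ell(r)\,\mathbb P(|\eta|>r)}{M(r)}\in[0,1].
$$
For $d=2$ and $a(t)=\sqrt t$, we have $\ell(r)=1+2\log^+r$, and the condition $\theta\to0$ is equivalent to (1). For $d=2$ and $a_n\sim\sqrt{n\log n}$, we have $\ell(r)\sim\log\log r$. For $d=1$ and $a_n=n$, we have $\ell(r)\sim\log r$.

Let $\overline{\mathbb R}{}^d=\mathbb R^d\cup\{\infty\}$ be the one-point compactification, with $\infty+y=\infty$.

**Theorem 2.** *Assume (DA) and (R). Then (P) holds, and so do the following statements.*

**(a)** *If $M(\infty)=\infty$, then $u(n)\sim M(a_n)/\ell(a_n)$. Otherwise $u(n)\asymp1/\ell(a_n)$.*

**(b)** *$X_{\lfloor n\cdot\rfloor}/a_n\Rightarrow Y$ if and only if $\theta(r)\to0$. This is also equivalent to tightness of $(X_n/a_n)$ in $\mathbb R^d$. More precisely,*
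$$\lim_{R\to\infty}\limsup_{n\to\infty}\mathbb P(|X_n|>Ra_n)=\limsup_{r\to\infty}\theta(r). \tag{5}$$

**(c)** *$X_n/a_n$ converges in law in $\overline{\mathbb R}{}^d$ if and only if $\theta(r)\to1-\beta$ for some $\beta\in[0,1]$. In that case the finite-dimensional distributions of $(X_{\lfloor nt\rfloor}/a_n)_{t>0}$ converge to those of $J+Y$, where $J$ is independent of $Y$ and*
$$\mathbb P(J=0)=\beta,\qquad\mathbb P(J=\infty)=1-\beta.$$

**(d)** *Let $0\le\beta<1$. Then $\theta(r)\to1-\beta$ if and only if $v\mapsto\mathbb P(\ell(|\eta|)>v)$ is regularly varying of index $-\beta$. In that case*
$$\mathbb P\big(\ell(|X_n|)>z\,\ell(a_n)\big)\to(1-\beta)z^{-\beta}\qquad(z>1).$$

**Theorem 3.** *Assume (DA).*

**(a)** *If (R) holds and $\mathbb P(|\eta|>r)=O(1/\ell(r))$, then $X_{\lfloor n\cdot\rfloor}/a_n\Rightarrow Y$.*

**(b)** *Let $\omega(r)\to\infty$. There is a single perturbation on $A=\{0\}$ that satisfies (R), has $\mathbb P(|\eta|>r)\le\omega(r)/\ell(r)$ for large $r$, and has the following property. For every $\overline{\mathbb R}{}^d$-valued random variable $J$ independent of $Y$, the finite-dimensional distributions of $(X_{\lfloor nt\rfloor}/a_n)_{t>0}$ converge along some subsequence to those of $J+Y$.*

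### 2.4 Facts about regular variation

We use the following facts from [BGT, §§1.5–1.7]. Let $g$ be positive, locally bounded and regularly varying of index $\rho$.

* *Karamata's theorem.* If $\rho>-1$, then $\int_1^tg\sim tg(t)/(\rho+1)$; conversely, this relation implies regular variation of index $\rho$. If $\rho<-1$, then $\int_t^\infty g\sim tg(t)/|\rho+1|$. If $\rho=-1$, then $\int_1^tg$ is slowly varying and $tg(t)=o(\int_1^tg)$.
* *Abelian theorem.* If $\rho=0$ and $s=n/(n+1)$, then $(1-s)\sum_ks^kg(k)\sim g(n)$.
* *Potter's bound.* If $g$ is continuous and positive on $[t_0,\infty)$, where $t_0>0$, and $\rho'<\rho$, then $g(\lambda t)/g(t)\ge c\lambda^{\rho'}$ for some $c>0$ and all $\lambda\ge1$, $t\ge t_0$.

## 3. Hitting estimates

The strong Markov property gives, for every $z$,
$$
\mathbb P(S_k=z\text{ for some }k\in[n,2n])\ \sum_{j=0}^n\mathbb P(S_j=0)\le\sum_{k=n}^{3n}\mathbb P(S_k=z). \tag{6}
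$$

**Lemma 1.** *If $d=2$, then (P) holds.*

*Proof.* The support of $\xi$ lies on no affine line. Indeed, a line through $0$ cannot generate $\mathbb Z^2$, and any other line forces transience. Hence the support of $\xi_1-\xi_2$ contains linearly independent vectors $v_1,v_2$, and
$$|\varphi(z)|^2=\mathbb E\cos\langle z,\xi_1-\xi_2\rangle\le\exp\Big(-c\sum_{i=1}^2\big(1-\cos\langle z,v_i\rangle\big)\Big).$$
The map $z\mapsto(\langle z,v_1\rangle,\langle z,v_2\rangle)$ is a surjective endomorphism of the torus, so it preserves Haar measure. This gives the classical bound
$$\sup_y\mathbb P(S_k=y)\le(2\pi)^{-2}\int_{[-\pi,\pi]^2}|\varphi|^k\le C/k.$$
The right side of (6) is therefore bounded, while $\sum_{j\le n}\mathbb P(S_j=0)\to\infty$ by recurrence. ∎

Put
$$w_n(y)=G_nq_n(y)=G_n(0)-G_n(-y),\qquad q_n^A(y)=1-\mathbb Es^{\sigma_A(y)}.$$
Given $x_1=x$ and $\zeta_1=y$, the duration $D_1$ has the law of $1+\sigma_A(x+y)$. Hence
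$$\hat u(n):=\mathbb E_\pi\big(1-s^{D_1-1}\big)=\sum_{x\in A}\pi_x\,\mathbb Eq_n^A(x+\eta^{(x)}).$$

**Lemma 2.**

* *(a) $q_n(y+z)\le q_n(y)+q_n(z)$.*
* *(b) $\sup_nw_n(y)<\infty$ for each $y$.*
* *(c) There is $C_A<\infty$ such that $0\le w_n(y)-G_nq_n^A(x+y)\le C_A$ for all $n$, all $x\in A$ and all $y$. Consequently,*
$$G_n\hat u(n)\le\mathbb Ew_n(\eta)\le G_n\hat u(n)+C_A. \tag{7}$$
* *(d) $\liminf_nG_n\hat u(n)>0$. Consequently, $\hat u(n)\asymp\mathbb Eq_n(\eta)$.*

*Proof.* (a) One way to reach $0$ from $y+z$ is to reach $z$ first and then go on to $0$. Apply the strong Markov property and the inequality $1-s^{i+j}\le(1-s^i)+(1-s^j)$.

(b) Let $\varrho$ be the first return time of $S$ to $0$, so that $1/G_n=\mathbb E(1-s^\varrho)$. For $y\ne0$, fix a path from $0$ to $y$ that has probability $c>0$ and does not return to $0$. Restricting the expectation to this path gives $1/G_n\ge c\,q_n(y)$.

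(c) Starting from $x+y$, the walk hits $A$ no later than it hits $x$. So $q_n^A(x+y)\le q_n(y)$. Going first to $A$ and then to $x$ gives, as in (a),
$$q_n(y)\le q_n^A(x+y)+\max_{z\in A}q_n(z-x).$$
Multiply by $G_n$ and use (b).

(d) Split the visits of $S$ to $0$ at the time $\sigma_0(v)$ when it first hits $-v$. This gives
$$G_n=\mathbb E\sum_{k<\sigma_0(v)}s^k\mathbf 1_{\{S_k=0\}}+(1-q_n(v))(1-q_n(-v))\,G_n .$$
Hence
$$\liminf_n\big(w_n(v)+w_n(-v)\big)\ge\mathbb E\,\#\{k<\sigma_0(v):S_k=0\}.$$
As $|v|\to\infty$ we have $\sigma_0(v)\to\infty$ almost surely, so the right side tends to infinity by recurrence and Fatou's lemma.

Fix $x\in A$. Choose $v$ so that the right side exceeds $2C_A+1$ and $x\pm v\in\mathcal C\setminus A$. By (c), for large $n$,
$$G_n\big(q_n^A(x+v)+q_n^A(x-v)\big)\ge1.$$
Each $y\in\mathcal C\setminus A$ is visited with positive probability by an excursion from some point of $A_+$. So $\hat u(n)\ge c_y\,q_n^A(y)$, with $c_y>0$ independent of $n$. Taking $y=x\pm v$ proves the first claim. The second follows from (7). ∎

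**Lemma 3.** *Under (P), $u$ is positive and slowly varying, and $\hat u(n)\sim u(n)$.*

*Proof.* By (P), $\mathbb P(S_k=0)\to0$, so $G_n=o(n)$. Lemma 2(d) gives
$$\mathbb E_\pi D_1\ge n\hat u(n)\ge cn/G_n\to\infty.$$
Thus $\sum_ku(k)=\infty$. Since $u$ is nonincreasing, it is positive, and $\sum_j2^ju(2^j)=\infty$. In particular, the ratios $r_j=u(2^{j+1})/u(2^j)$ satisfy $r_j\ge1/4$ infinitely often.

Let
$$\varepsilon_j=\sup_y\mathbb P\big(y+S_k\in A\text{ for some }k\in[2^j,3\cdot2^j]\big).$$
By (P), $\varepsilon_j\to0$. The Markov property at time $2^j$ gives
$$u(2^{j+1})-u(2^{j+2})\le\varepsilon_ju(2^j),\qquad\text{that is,}\qquad 1-r_{j+1}\le\varepsilon_j/r_j .$$
Once $\varepsilon_j\le1/8$, the inequality $r_j\ge1/4$ implies $r_{j+1}\ge1/2$. So $r_j\ge1/4$ for all large $j$, and then $1-r_{j+1}\le4\varepsilon_j\to0$. By monotonicity, $u$ is slowly varying.

Finally, $\hat u(n)=(1-s)\sum_{k\ge0}s^ku(k+1)\sim u(n)$ by the Abelian theorem. ∎

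The next lemma allows us to dispense with all regularity assumptions.

**Lemma 4.** *Assume (P). Let $(B_n)$ be a scaling and let $\delta>0$.*

* *(a) Uniformly over $x\in A$ and $|B_ny|\ge\delta$, we have $q_n(y)\to1$ and $\mathbb P(\sigma_A(x+y)\le n)\to0$.*
* *(b) For all large $n$, $|B_ny|\le4\delta\,q_n(y)$ whenever $|B_ny|<\delta$.*

*Proof.* (a) If $|B_ny|\ge\delta$, then
$$\mathbb P(\sigma_0(y)\le Ln)\le\mathbb P\Big(\max_{k\le\varepsilon n}|B_nS_k|\ge\delta\Big)+\sup_z\mathbb P(S_k=z\text{ for some }k\in[\varepsilon n,Ln]).$$
By (2) and (P), the left side tends to $0$ uniformly in such $y$, for each fixed $L$ and $\delta$. The first claim follows because
$$1-q_n(y)\le\mathbb P(\sigma_0(y)\le Ln)+2^{-L}.$$
For the second, note that $\sigma_A(x+y)=\min_{z\in A}\sigma_0(x+y-z)$, and $|B_n(x+y-z)|\ge\delta/2$ for large $n$.

(b) We may assume $B_ny\ne0$. Put $m=\lceil\delta/|B_ny|\rceil\le2\delta/|B_ny|$. Then $|B_n(my)|\ge\delta$. By (a) and Lemma 2(a), for all $n$ beyond a threshold independent of $y$,
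$$\tfrac12\le q_n(my)\le m\,q_n(y)\le 2\delta\, q_n(y)/|B_ny|. \qquad∎$$

## 4. Proof of Theorem 1

Let $K_n=\min\{j:D_j>n\}$ be the index of the first long excursion. For a function $F$ of the jump and the duration, write $\mathbb E_xF=\mathbb E_xF(\zeta_1,D_1)$.

**Lemma 5.** *We have $\mathbb EK_n\sim1/u(n)$. There is a constant $C$ such that, for all $n$ and all bounded $F\ge0$,*
$$
\Big|\mathbb E\sum_{j\le K_n}F(\zeta_j,D_j)-\mathbb EK_n\cdot\mathbb E_\pi F\Big|\le C\max_{x\in A}\mathbb E_xF. \tag{8}
$$

*Proof.* Since $u(n)>0$, some $x\in A_+$ has $u_x(n)>0$. The chain $(x_j)$ can reach this $x$ from every point of $A$. Hence $K_n$ has a geometrically bounded tail, and $\mathbb EK_n<\infty$.

Let $N_n(x)=\mathbb E\,\#\{j\le K_n:x_j=x\}$, viewed as a row vector. The event $\{j\le K_n\}$ is determined at time $\tau_j$. The strong Markov property therefore gives
$$\mathbb E\sum_{j\le K_n}F(\zeta_j,D_j)=\sum_xN_n(x)\,\mathbb E_xF,\qquad \mathbb E\,\#\{j\le K_n:x_{j+1}=x\}=(N_nQ)(x).$$
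The counts $\#\{j\le K_n:x_j=x\}$ and $\#\{j\le K_n:x_{j+1}=x\}$ differ by at most $1$. So $\|N_n(I-Q)\|_\infty\le1$.

The left kernel of $I-Q$ is spanned by $\pi$. Thus $v\mapsto v(I-Q)$ is injective on the finite-dimensional space $\{v:\sum_xv(x)=0\}$. The vector $N_n-(\mathbb EK_n)\pi$ lies in this space and has bounded image, so it is bounded uniformly in $n$. This proves (8).

For $F=\mathbf 1_{\{D>n\}}$ the sum in (8) equals $1$. Hence $|1-u(n)\mathbb EK_n|\le C\max_xu_x(n)\to0$. ∎

In particular, for bounded functions $F_n\ge0$,
$$
\mathbb E_\pi F_n=o(u(n))\ \text{ and }\ \max_x\mathbb E_xF_n\to0\quad\Longrightarrow\quad\sum_{j\le K_n}F_n(\zeta_j,D_j)\xrightarrow{\ \mathbb P\ }0. \tag{9}
$$

**Proof of (a).** The statements about $u$ are Lemmas 2(d) and 3.

Fix an integer $L\ge1$ and take $F_n=(D/n)\mathbf 1_{\{D\le Ln\}}$. By slow variation and Karamata's theorem,
$$\mathbb E_\pi F_n=\frac1n\sum_{0\le k<Ln}\big(u(k)-u(Ln)\big)=o(u(n)).$$
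Also $\mathbb E_xF_n\to0$ by bounded convergence. So (9) gives $n^{-1}\sum_{j<K_n}D_j\to0$ in probability. Since $D_{K_n}>n$, it also gives $\mathbb P(D_{K_n}\le Ln)\to0$.

As $\tau_1<\infty$, we obtain $\tau_{K_n}/n\to0$ in probability. Choose integers $m_n=o(n)$, with $m_n\le n$, such that $\mathbb P(\tau_{K_n}<m_n)\to1$. Then, with probability tending to $1$,
$$
T_{m_n}=T_n=T_{Ln}=K_n\le m_n,\qquad\gamma_n=\tau_{K_n}+1\le m_n,\qquad\Delta_{m_n}=\Delta_n=\zeta_{K_n}. \tag{10}
$$
In particular, $\gamma_n/n\to0$ in probability.

It remains to find the limit law of $u(n)K_n$. Generate the excursions from independent stacks, one for each $x\in A$. The stack at $x$ consists of i.i.d. excursions from $x$, and each visit to $x$ uses the next one.

Fix $t>0$ and $\varepsilon\in(0,1)$, and put $k=\lfloor t/u(n)\rfloor\to\infty$. With probability tending to $1$, both of the following hold:

* for each $x\in A_+$, the first $k$ excursions use between $(1-\varepsilon)k\pi_x$ and $(1+\varepsilon)k\pi_x$ items of the stack at $x$, by the ergodic theorem;
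* the finitely many excursions ever made from $A\setminus A_+$ all have duration at most $n$.

So, up to $o(1)$, the probability $\mathbb P(K_n>k)$ lies between the two products
$$\prod_{x\in A_+}(1-u_x(n))^{\lfloor(1\pm\varepsilon)k\pi_x\rfloor}.$$
These converge to $e^{-(1\pm\varepsilon)t}$. Letting $\varepsilon\downarrow0$ and using (10) gives $\mathbb P(u(n)T_n>t)\to e^{-t}$.

**Proof of (b).** We may take $L$ to be an integer. Let $F_n=(|B_n\zeta|\wedge1)\mathbf 1_{\{D\le n\}}$. By Lemma 4, for each $\delta>0$ and all large $n$,
$$(|B_ny|\wedge1)\,\mathbb P(\sigma_A(x+y)\le n)\le4\delta\,q_n(y)\qquad\text{for all }x\in A,\ y\in\mathbb Z^d.$$
Hence $\mathbb E_\pi F_n=o(\mathbb Eq_n(\eta))=o(u(n))$. Also $\mathbb E_xF_n\to0$, because $B_n\to0$. By (9),
$$\sum_{j<K_n}|B_n\zeta_j|\xrightarrow{\ \mathbb P\ }0. \tag{11}$$

By construction, $X_k-S_k=X_0+\sum_{j\le T_k}(\zeta_j-\xi_{\tau_j+1})$. On the event (10), the maximum in (b) is therefore at most
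$$|B_nX_0|+\sum_{j<K_n}|B_n\zeta_j|+\max_{i\le m_n}\Big|B_n\sum_{j\le i}\xi_{\tau_j+1}\Big|.$$
The $\tau_j$ are strictly increasing finite stopping times, so the variables $\xi_{\tau_j+1}$ are i.i.d. copies of $\xi$. The three terms tend to $0$ in probability by $B_n\to0$, (11) and (2), respectively.

**Proof of (c).** Apply (8) to $F=\mathbf 1_{\{\zeta\in U,\,D>n\}}$ and use (10). Uniformly in $U$,
$$\mathbb P(\Delta_n\in U)=\frac{\mathbb P_\pi(\zeta_1\in U,\ D_1>n)}{u(n)}+o(1).$$
The fraction is at most $1$. By Lemma 4(a), its numerator is $(1+o(1))\mathbb P(\eta\in U)$, uniformly over $U\subset\{|B_ny|>\delta\}$. This proves (3).

For (4), put $S'_k=S_{k\vee m_n}-S_{m_n}$. This process is independent of $\Delta_{m_n}$. By (2),
$$\sup_k|B_n(S_k-S'_k)|=\max_{k\le m_n}|B_nS_k|\xrightarrow{\ \mathbb P\ }0.$$
So $(B_nS_{\lfloor n\cdot\rfloor},B_nS'_{\lfloor n\cdot\rfloor})\Rightarrow(Y,Y)$. By this and (10), replacing $(\Delta_n,S)$ by $(\Delta_{m_n},S')$ changes the left side of (4) by $o(1)$. The new expectation factorises, which gives (4).

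**Proof of (d).** By (a) and (3), condition (iii) is equivalent to $B_n\Delta_n\to0$ in probability. By (b), this implies (i). Next, (i) implies (ii), since $Y$ is almost surely continuous at time $1$.

Assume (ii). By (b) and (4),
$$\mathbb Ee^{i\langle z,B_nX_n\rangle}=\mathbb Ee^{i\langle z,B_n\Delta_n\rangle}\;\mathbb Ee^{i\langle z,Y(1)\rangle}+o(1).$$
Here we use (4) for a functional that is continuous almost surely at $Y$, which is all that its proof requires. An infinitely divisible characteristic function has no zeros. Hence $\mathbb Ee^{i\langle z,B_n\Delta_n\rangle}\to1$ for every $z$, so $B_n\Delta_n\to0$ in probability. ∎

## 5. The potential kernel under (DA)

**Lemma 6.** *Assume (DA), and let $f$ be the density of $Y(1)$. Then $\ell$ is slowly varying and unbounded, (P) holds, $G_n\sim f(0)\ell(a_n)$, and*
$$w_n(y)\sim f(0)\,\ell(|y|\wedge a_n)\qquad\text{as }\min(n,|y|)\to\infty. \tag{12}$$

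*Proof.* **Step 1: local estimates.** We pass to continuous time to avoid periodicity. Put $\psi=1-\varphi$ and
$$p_t(y)=\sum_ke^{-t}\frac{t^k}{k!}\,\mathbb P(S_k=y)=(2\pi)^{-d}\int_{[-\pi,\pi]^d}e^{-i\langle z,y\rangle-t\psi(z)}\,dz .$$
Then $\int_0^\infty e^{-t/n}p_t(y)\,dt=sG_n(y)$.

Write $\mathbb Ee^{i\langle z,Y(1)\rangle}=e^{-\Psi(z)}$. By (DA), $t\psi(z/a(t))\to\Psi(z)$ locally uniformly. Since $\operatorname{Re}\Psi>0$ on the unit sphere, it follows that
$$\operatorname{Re}\psi(z)\ge c/b(1/|z|)$$
for small $z\ne0$. The support of $\xi$ generates $\mathbb Z^d$, so $\operatorname{Re}\psi>0$ on $[-\pi,\pi]^d\setminus\{0\}$. After decreasing $c$, the bound therefore holds on this whole set.

The function $b$ has index $d>1/2$. For $|z|\ge1$ with $z/a(t)\in[-\pi,\pi]^d$, Potter's bound gives
$$t\operatorname{Re}\psi(z/a(t))\ge c\,\frac{b(a(t))}{b(a(t)/|z|)}\ge c'|z|^{1/2}.$$
Substitute $z/a(t)$ for $z$ in the Fourier integral. The integrand is then dominated by $Ce^{-c'|z|^{1/2}}$ for all $t>0$. Dominated convergence and the inequality $|e^{iv}-1|\le|v|$ yield
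$$\sup_y\big|a(t)^dp_t(y)-f(y/a(t))\big|\to0\qquad(t\to\infty), \tag{13}$$
$$p_t(y)\le Ca(t)^{-d},\qquad|p_t(y)-p_t(0)|\le C|y|\,a(t)^{-d-1}. \tag{14}$$

The density $f$ vanishes at infinity, and $f(0)>0$. Recurrence means $\int_0^\infty p_t(0)\,dt=\infty$, so $\Lambda(\infty)=\infty$. By Karamata's theorem, $\Lambda$ is slowly varying and
$$t\,a(t)^{-d}=o(\Lambda(t)). \tag{15}$$
Thus $\ell$ is slowly varying and unbounded.

**Step 2: proof of (12).** Put $m=n\wedge b(|y|)\to\infty$, so that $\Lambda(m)=\ell(|y|\wedge a_n)$. Fix $\varepsilon\in(0,1)$ and split
$$s\,w_n(y)=\int_0^\infty e^{-t/n}\big(p_t(0)-p_t(-y)\big)\,dt$$
into three ranges.

*The range $t>m$.* If $m=n$, the first bound in (14) shows that the contribution is $O(m\,a(m)^{-d})$. If $m=b(|y|)$, the second bound and Karamata's theorem show that it is
$$O\Big(a(m)\int_m^\infty a(t)^{-d-1}dt\Big)=O(m\,a(m)^{-d}).$$
In both cases it is $o(\Lambda(m))$ by (15).

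*The range $\varepsilon m<t\le m$.* The contribution is $O(\Lambda(m)-\Lambda(\varepsilon m))=o(\Lambda(m))$.

*The range $t\le\varepsilon m$.* Here $e^{-\varepsilon}\le e^{-t/n}\le1$, and $|y|/a(t)\ge a(m)/a(\varepsilon m)\to\varepsilon^{-1/d}$. By (13) and $\Lambda(\infty)=\infty$,
$$\int_0^{\varepsilon m}p_t(0)\,dt\sim f(0)\Lambda(m),\qquad\int_0^{\varepsilon m}p_t(-y)\,dt\le\Big(\sup_{|x|\ge\varepsilon^{-1/d}/2}f(x)+o(1)\Big)\Lambda(m).$$

Letting $\varepsilon\downarrow0$ proves (12). The same computation with $m=n$ and without the term $p_t(-y)$ gives $G_n\sim f(0)\Lambda(n)$.

**Step 3: property (P).** For large $n$ and $n\le k\le3n$, Chebyshev's inequality for the gamma law gives $\int_{n/2}^{4n}e^{-t}t^k/k!\,dt\ge1/2$. By (14) and (15), uniformly in $z$,
$$\sum_{k=n}^{3n}\mathbb P(S_k=z)\le2\int_{n/2}^{4n}p_t(z)\,dt=O(na_n^{-d})=o(G_n).$$
The expected number of visits to $0$ in any block of $n$ consecutive times is at most $\sum_{j<n}\mathbb P(S_j=0)$. Since $s^n\le1/2$, this gives $G_n\le2\sum_{j<n}\mathbb P(S_j=0)$. Now (6) yields (P). ∎

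## 6. Proof of Theorem 2

By Lemma 6, Theorem 1 applies with $B_n=a_n^{-1}I$. Put $J_n=\Delta_n/a_n$.

**(a)** By (12) and Lemma 2(b), for each $\varepsilon>0$ there is $C_\varepsilon$ such that
$$|w_n(y)-f(0)\ell(|y|\wedge a_n)|\le\varepsilon\,\ell(|y|\wedge a_n)+C_\varepsilon$$
for all $y$ and all large $n$.

If $M(\infty)=\infty$, this gives $\mathbb Ew_n(\eta)\sim f(0)M(a_n)$, and (7) gives $G_n\hat u(n)\sim f(0)M(a_n)$. If $M(\infty)<\infty$, then (7) and Lemma 2(d) give $G_n\hat u(n)\asymp1$. In both cases the claim follows from $\hat u\sim u$ and $G_n\sim f(0)\ell(a_n)$.

**(b)** We first show that, for each $\delta>0$,
$$\mathbb P(|J_n|>\delta)=\theta(\delta a_n)+o(1). \tag{16}$$
The function $M$ is slowly varying, because it is monotone and $1\le M(2r)/M(r)\le\ell(2r)/\ell(r)$. If $M(\infty)=\infty$, then $u(n)\sim M(\delta a_n)/\ell(\delta a_n)$, and (16) follows from (3). If $M(\infty)<\infty$, then
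$$\ell(r)\mathbb P(|\eta|>r)\le\mathbb E\big[\ell(|\eta|);\,|\eta|>r\big]\to0.$$
By (3) and (a), both $\mathbb P(|J_n|>\delta)$ and $\theta(\delta a_n)$ then tend to $0$.

For $r\le r'$ we have $\theta(r')\le\theta(r)\ell(r')/\ell(r)$. Also $\ell(\delta a_{n+1})/\ell(\delta a_n)\to1$. Hence, for every $\delta>0$,
$$\limsup_n\theta(\delta a_n)=\limsup_r\theta(r),\qquad\liminf_n\theta(\delta a_n)=\liminf_r\theta(r). \tag{17}$$

By Theorem 1(b), the sequence $X_n/a_n-J_n$ is tight. So (16) and (17) give (5), and tightness of $X_n/a_n$ is equivalent to $\theta\to0$. If $\theta\to0$, then $J_n\to0$ in probability, and Theorem 1(b) gives the functional limit theorem. That theorem in turn implies tightness.

**(c)** Addition $\overline{\mathbb R}{}^d\times\mathbb R^d\to\overline{\mathbb R}{}^d$ is continuous. So Theorem 1(b), (4) and $\gamma_n/n\to0$ have the following consequence.

> $(*)$ If $J_n\Rightarrow J$ in $\overline{\mathbb R}{}^d$ along a subsequence, then along that subsequence the finite-dimensional distributions of $(X_{\lfloor nt\rfloor}/a_n)_{t>0}$ converge to those of $J+Y$, with $J$ independent of $Y$.

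If $\theta\to1-\beta$, then (16) shows that the law of $J_n$ converges to the law with mass $\beta$ at $0$ and mass $1-\beta$ at $\infty$. Now apply $(*)$.

Conversely, suppose that $X_n/a_n$ converges in law in $\overline{\mathbb R}{}^d$. By $(*)$, all subsequential limits $J$ of $J_n$ give the same law of $J+Y(1)$. Restrict these laws to $\mathbb R^d$ and take Fourier transforms. Since $e^{-\Psi}$ has no zeros, the law of $J$ is uniquely determined. By compactness, $J_n$ converges in law. So $\mathbb P(|J_n|>\delta)$ converges for some $\delta>0$, and $\theta(r)$ converges by (16) and (17).

**(d)** Let $F(v)=\mathbb P(\ell(|\eta|)>v)$. The function $\ell$ is continuous, unbounded and eventually strictly increasing. For large $r$ and $v=\ell(r)$,
$$\theta(r)=\frac{vF(v)}{\int_0^vF(t)\,dt}.$$
The equivalence is therefore Karamata's theorem and its converse.

Define $r_n$ by $\ell(r_n)=z\ell(a_n)$. Slow variation gives $r_n/a_n\to\infty$. By (3) and (16), $F(\ell(a_n))/u(n)\to1-\beta$. Applying (3) again, for every fixed $c>0$,
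$$\mathbb P(|\Delta_n|>cr_n)=\frac{F(\ell(cr_n))}{F(\ell(a_n))}\cdot\frac{F(\ell(a_n))}{u(n)}+o(1)\to z^{-\beta}(1-\beta).$$
Since $(X_n-\Delta_n)/r_n\to0$ in probability, $\mathbb P(|X_n|>r_n)$ has the same limit. ∎

## 7. Proof of Theorem 3

**(a)** If $M(\infty)=\infty$, then $\theta(r)=O(1/M(r))\to0$. If $M(\infty)<\infty$, we saw in the proof of (16) that $\theta\to0$. Apply Theorem 2(b).

**(b)** *Construction.* Choose finitely supported probability laws $\rho_1,\rho_2,\dots$ on $\mathbb R^d\setminus\{0\}$ such that every law on $\overline{\mathbb R}{}^d$ is a weak limit of a subsequence. Choose $k_j\ge2$ such that $\rho_j$ is supported in $\{2/k_j\le|x|\le k_j/2\}$. Choose $t_j$ such that $\omega\ge8\,j!$ on $[t_j,\infty)$.

For integers $n_1<n_2<\cdots$, put
$$r_j=a(n_j),\qquad R_j=k_jr_j,\qquad c_j=j!/\ell(r_j),$$
with $R_0=1$ and $c_0=1/2$. Let $\mu_j$ be the image of $\rho_j$ under the coordinatewise map $x\mapsto\lfloor r_jx\rfloor$. Since $\ell$ is slowly varying and unbounded, we can choose the $n_j$ successively so large that:

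1. $\mu_j$ is supported in $\{r_j/k_j\le|y|\le R_j\}$, and $r_j\ge jR_{j-1}$;
2. $\ell(R_j)\le(1+1/j)\,\ell(r_j/k_j)$;
3. $c_j\le c_{j-1}/(j+1)$ and $2c_j\ell(t_j)\le1$.

Then $\sum_{i\ge j}c_i\le2c_j$, $\ \sum_{i>j}c_i=o(c_j)$ and $\sum_{i\ge1}c_i\le1/2$.

Let $\lambda$ be the probability law on $\mathbb Z^d$ proportional to $e^{-|y|}$. Give $\eta=\eta^{(0)}$ the law
$$\sum_{j\ge1}c_j\mu_j+\Big(1-\sum_{j\ge1}c_j\Big)\lambda .$$
This law has full support, so (R) holds.

*The tail bound.* For $R_{j-1}\le r<R_j$,
$$\ell(r)\,\mathbb P(|\eta|>r)\le2c_j\ell(r)+o(1).$$
If $r<t_j$, then $2c_j\ell(r)\le1$. If $r\ge t_j$, then $2c_j\ell(r)\le4\,j!\le\omega(r)/2$. So $\mathbb P(|\eta|>r)\le\omega(r)/\ell(r)$ for large $r$.

*The limits.* The contributions to $M(r_j)$ are as follows:

* $\lambda$ contributes $O(1)$;
* the components with $i<j$ contribute at most $2\sum_{i<j}i!=o(j!)$;
* the $j$th component contributes $(1+o(1))\,j!$;
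* the components with $i>j$ contribute at most $\ell(r_j)\sum_{i>j}c_i=o(j!)$.

Thus $M(r_j)\sim j!$, and Theorem 2(a) gives $u(n_j)\sim c_j$.

Fix $\delta>0$. For large $j$, the components with $i<j$ give no mass to $\{|y|>\delta r_j\}$. The components with $i>j$ and the law $\lambda$ give it mass $o(c_j)$. So by (3), uniformly over $U\subset\{|y|>\delta r_j\}$,
$$\mathbb P(\Delta_{n_j}\in U)=\mu_j(U)+o(1).$$
It follows that $\mathbb Eg(J_{n_j})-\int g\,d\rho_j\to0$ for every continuous $g$ on $\overline{\mathbb R}{}^d$ that is constant near $0$. Such functions are uniformly dense in the continuous functions. Hence the laws of $J_{n_j}$ have the same subsequential limits as $(\rho_j)$, namely all laws on $\overline{\mathbb R}{}^d$. Statement $(*)$ completes the proof. ∎

## References

[BGT] N. H. Bingham, C. M. Goldie and J. L. Teugels, *Regular Variation*, Cambridge University Press, 1987.

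[D] D. A. Darling, The influence of the maximum term in the addition of independent random variables, *Trans. Amer. Math. Soc.* 73 (1952), 95–107.

[DK] D. A. Darling and M. Kac, On occupation times for Markoff processes, *Trans. Amer. Math. Soc.* 84 (1957), 444–458.

[DIP] C. Dong, A. Iksanov and A. Pilipenko, On multidimensional locally perturbed standard random walks, arXiv:2312.15806.

[F] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed., Wiley, 1971.

[HS] J. M. Harrison and L. A. Shepp, On skew Brownian motion, *Ann. Probab.* 9 (1981), 309–313.

[K] O. Kallenberg, *Foundations of Modern Probability*, 2nd ed., Springer, 2002.

[P] A. Pilipenko, Functional limit theorems for perturbed random walks, arXiv:2609.17262.

[PS] D. Paulin and D. Szász, Locally perturbed random walks with unbounded jumps, *J. Stat. Phys.* 141 (2010), 1116–1130; arXiv:1009.3223.

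[Sp] F. Spitzer, *Principles of Random Walk*, 2nd ed., Springer, 1976.

[ST] D. Szász and A. Telcs, Random walk in an inhomogeneous medium with local impurities, *J. Stat. Phys.* 26 (1981), 527–537.
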